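\documentclass[letterpaper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath,algorithm,algorithmic,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\bf E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Split}{\operatorname{PivotAndOverrule}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Ranking from Pairwise Preferences by Overruling a Random Pivot:\\
A Short Proof of the $\eps$-Good Decomposition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the task of ordering $n$ elements from pairwise preference labels, when the labels may
contain cycles and each one must be paid for. Ailon showed that $O(\eps^{-6}n\log^5 n)$ adaptively
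chosen labels suffice to cut the elements into an ordered list of blocks with two properties.
Respecting the list raises the optimal loss by a factor of at most $1+\eps$, and the big blocks are
so noisy that uniform sampling inside them finishes the job.

We give a short, self-contained proof. The algorithm is QuickSort with one change to the
partitioning rule: an element ignores its comparison with the pivot when a random sample clearly
shows on which side it belongs. There is no local search, no initial approximate solution and no
sample to maintain, and the only outside tool is the Chernoff bound. The number of queries and the
running time both drop to $O(\eps^{-2}n\log^4 n)$, in the worst case.
\end{abstract}

\section{Introduction}

Suppose that for any two elements of a set $V$ of size $n$ we may ask, at unit cost, which is
preferred. The answers need not be transitive. We want a linear order that contradicts few of them,
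and we want to ask few questions. With all answers in hand this is the minimum feedback arc-set
problem in tournaments, which is NP-hard \cite{Alon} and has a polynomial time approximation scheme
due to Kenyon-Mathieu and Schudy \cite{KMS}.

Ailon \cite{Ailon} turned that scheme into an active learning algorithm. His main theorem says that
an \emph{$\eps$-good decomposition} of $V$ (Definition~\ref{def:good}) can be found, with constant
probability, using $O(\eps^{-6}n\log^5 n)$ expected queries and $n\poly(\log n,\eps^{-1})$
time.\footnote{The time is written $O(n\operatorname{polylog}(n,\eps^{-1}))$ in \cite{Ailon}, which
uses the same expression for the query bound. As in \cite{BJW}, we read it as
$n\poly(\log n,\eps^{-1})$.}
The proof starts from a constant factor approximation and improves it by repeated single vertex
moves. The moves are detected with samples at many scales, which have to be repaired after every
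move. The price of cutting the resulting order is then bounded by a key lemma imported from
\cite{KMS}. Baweja, Jia and Woodruff \cite{BJW} keep the local search and perform many moves in
parallel, to obtain a streaming algorithm. Ailon, Begleiter and Ezra \cite{ABE} avoid the
decomposition, but they minimize a sampled cost exactly over all permutations, which gives no
polynomial time bound.

Our proof needs none of this machinery. Consider a block of $N$ elements whose optimal cost is $c$.
A small sample tells each element what every position in the optimal order would cost it, up to an
error $\tau$ which is $O(\sqrt c)$ plus a small fraction of $N$. We choose a random pivot. An element
that finds one side of the pivot cheaper by more than $2\tau$ goes to that side, and all the others
follow their comparison with the pivot. The margin guarantees that the sample never sends an element
to the wrong side. So mistakes come only from the pivot, and a random pivot misleads $O(c/N)$
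elements on average. Each of these was nearly indifferent between the sides, and costs only
$O(\tau)$. The split therefore loses $O(\tau c/N)$, and one integral sums these losses over the
recursion.

Several ingredients are borrowed. Recursing until a block is dense, at a price of order $c^{3/2}/N$
per cut, is the plan of \cite{KMS} and \cite{Ailon}. Random pivoting in tournaments was analyzed by
Ailon, Charikar and Newman \cite{ACN}. Coppersmith, Fleischer and Rudra \cite{CFR} showed that
sorting by in-degree is a constant factor approximation. That in-degrees determine the prefixes of an
optimal order up to $O(\sqrt c)$ elements underlies the exact algorithms of Feige \cite{Feige} and of
Karpinski and Schudy \cite{KS10}. The lemmata of Section~\ref{sec:degrees} are versions of results in
these last three papers, and we prove them in the form we need. Treating clear-cut elements
differently from doubtful ones is an idea we know from \cite{KS09}. What we add is the use of the
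pivot to settle the doubtful elements, and the analysis that this permits.

One constant deserves a comment. The definition in \cite{Ailon} asks for big blocks of cost density
at least $\eps^2$. The algorithm there stops at density $\Omega(\eps^2)$, and its analysis ends with
the ratio $1+O(\eps)$. After rescaling $\eps$, the density it provides is thus $\kappa\eps^2$ for an
unspecified absolute constant $\kappa>0$. Theorem~\ref{thm:main} is the result in this same sense,
with an explicit $\kappa$ and better bounds. For completeness, Section~\ref{sec:exact} also obtains
$\kappa=1$ within Ailon's query bound, in time $O(n\log^4 n)$ for each fixed $\eps$. That extra step
is exponential in $\poly(\eps^{-1})$. We do not claim $\kappa=1$ together with time polynomial in
$\eps^{-1}$, and the argument of \cite{Ailon} does not give this either.

\section{Notation and Preliminary Lemmata}

\subsection{The Ranking Problem}

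Let $n=|V|\ge2$. For distinct $u,v\in V$ we write $u\to v$ if $u$ is preferred to $v$, and call this
an \emph{arc}. Exactly one of $u\to v$ and $v\to u$ holds, and one query to the preference oracle $W$
reveals which. An arc $u\to v$ is \emph{backward} in an order if $v$ comes before $u$. The
\emph{cost} of an order is its number of backward arcs. For $X\subseteq V$ let $c(X)$ be the least
cost of an order of $X$, and let $\OPT=c(V)$. Restricting an optimal order of $V$ shows that
\begin{equation}\label{eq:super}
\sum_j c(X_j)\le\OPT\qquad\mbox{whenever the sets $X_j\subseteq V$ are disjoint.}
\end{equation}

\begin{defn}[after \cite{Ailon}]\label{def:good}
A \emph{decomposition} is a list $V_1,V_2,\dots$ of blocks that partition $V$. An order
\emph{respects} it if $V_i$ comes entirely before $V_j$ whenever $i<j$. A block is \emph{big} if it
has more than $\log n/\log\log n$ elements. The decomposition is \emph{$\eps$-good with constant
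$\kappa$} if it has the following two properties.
\begin{itemize}
\item Local chaos: $\sum_{V_i\text{ big}}c(V_i)\ge\kappa\eps^2\sum_{V_i\text{ big}}\binom{|V_i|}{2}$.
\item Approximate optimality: some order that respects it has cost at most $(1+\eps)\OPT$.
\end{itemize}
\end{defn}

Running times count arithmetic operations, queries and uniform random draws at unit cost.

\subsection{A Sampling Bound}

\begin{fact}[Hoeffding \cite{Hoeffding}, Okamoto \cite{Okamoto}]\label{fact:chernoff}
Let $\hat\mu$ be the average of $s$ independent indicator variables, each with expectation $\mu$, and
let $\eta>0$. Each of the events $|\hat\mu-\mu|>\eta$ and $|\sqrt{\hat\mu}-\sqrt\mu|>\eta$ has
probability at most $2\exp(-s\eta^2)$.
\end{fact}

Both statements are instances of the Chernoff bound $\exp(-s\,\mathrm{KL}(x\|\mu))$ for the tail
beyond $x$, because the relative entropy $\mathrm{KL}(x\|\mu)$ is at least $(x-\mu)^2$ and at least
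$(\sqrt x-\sqrt\mu)^2$.

\subsection{In-Degrees and the Optimal Order}\label{sec:degrees}

Fix a block $X\subseteq V$ and an optimal order $\sigma$ of $X$, and put $N=|X|$ and $c=c(X)$. The
notation below always refers to the block under discussion. For $v\in X$, let $r(v)$ be the number of
elements before $v$ in $\sigma$, let $I(v)=\{u\in X:u\to v\}$, and let $d(v)=|I(v)|$. For
$t\in\{0,\dots,N\}$ define
$$A_t=\{u\in X: r(u)<t\},\qquad D_t=\{u\in X:d(u)<t\},\qquad b(v,t)=|I(v)\sd A_t|,$$
where $\sd$ denotes symmetric difference. We think of $t$ as the \emph{gap} of $\sigma$ just after
the prefix $A_t$. The number of backward arcs at $v$ in $\sigma$ is $\beta(v):=b(v,r(v))$, so
$\sum_v\beta(v)=2c$. If $v$ alone is moved into gap $t$, it has at most $b(v,t)$ backward arcs.
We get
\begin{equation}\label{eq:basic}
\beta(v)\le b(v,t),\qquad |d(v)-r(v)|\le\beta(v),\qquad |t-r(v)|\le b(v,t)+\beta(v).
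\end{equation}
The first inequality holds because $\sigma$ is optimal. The second compares the sizes of $I(v)$ and
$A_{r(v)}$. The third is the triangle inequality for the sets $A_t$, $I(v)$ and $A_{r(v)}$.

\begin{lem}\label{lem:count}
Let $c>0$. For any $t$ and any $y\ge0$, at most $7\sqrt c+2y$ elements $v$ satisfy
$|r(v)-t|\le2\beta(v)+y$.
\end{lem}
\begin{proof}
At most $2\sqrt c$ elements have $\beta(v)>\sqrt c$. The others that satisfy the inequality have
distinct ranks within $2\sqrt c+y$ of $t$. There are at most $4\sqrt c+2y+1$ such ranks, and
$1\le\sqrt c$.
\end{proof}

\begin{lem}\label{lem:degree}
For all $t$ we have $|D_t\sd A_t|\le7\sqrt c$. Also, the number $Q$ of arcs $u\to v$ in $X$ with
$d(u)\ge d(v)$ satisfies $c\le Q\le9c$.
\end{lem}
\begin{proof}
If $c=0$ then $d=r$ and $D_t=A_t$. Otherwise, for $u\in D_t\sd A_t$ the number $t$ lies between
$d(u)$ and $r(u)$. So $|r(u)-t|\le\beta(u)$, and Lemma~\ref{lem:count} applies with $y=0$.

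If $X$ is sorted by increasing $d$, every backward arc is counted by $Q$. Hence $c\le Q$. At most $c$
of the arcs counted by $Q$ are backward in $\sigma$. Any other has $r(u)<r(v)$ and $d(u)\ge d(v)$,
and so $r(v)-r(u)\le\beta(u)+\beta(v)$ by (\ref{eq:basic}). Charge it to an endpoint $w$ with the
larger $\beta$. The other endpoint is within $2\beta(w)$ ranks of $w$, so $w$ is charged at most
$4\beta(w)$ times. The total charge is at most $8c$.
\end{proof}

\section{A Query Efficient Decomposition by Pivoting}

\begin{thm}\label{thm:main}
Let $\kappa=10^{-13}$. There is an algorithm which, given $V$, the oracle $W$ and $0<\eps<1$, returns
with probability at least $4/5$ a decomposition that is $\eps$-good with constant $\kappa$. Local
chaos even holds block by block: $c(V_i)\ge\kappa\eps^2\binom{|V_i|}{2}$ for every $i$. The number of
queries and the running time are always $O(\eps^{-2}n\log^4n)$.
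\end{thm}

We have made no attempt to optimize constants.

\subsection{The Algorithm}

Set
$$\delta=10^{-5}\eps,\qquad H=\lceil\log_{5/4}n\rceil,\qquad \eta=\frac{\delta}{30H},\qquad
s=\lceil\eta^{-2}\ln(40n^3)\rceil .$$
The output is $\Split(V)$, given as Algorithm~\ref{alg:split}. In-degrees are always taken inside the
current block $X$, and we write $P=\{v\in X:N/4\le d(v)\le3N/4\}$. The queries of
line~\ref{line:sample} reveal the exact in-degree of every sampled element. The remaining lines
therefore need no further queries.

\begin{algorithm}[ht]
\caption{$\Split(X)$}\label{alg:split}
\begin{algorithmic}[1]
\STATE $N\leftarrow|X|$; \textbf{if} $N=1$ \textbf{then return} $(X)$
\STATE draw $u_1,\dots,u_s,u'_1,\dots,u'_s$ independently and uniformly from $X$, and query each of
them against all other elements of $X$\label{line:sample}
\STATE $\hat q\leftarrow\frac1s\,|\{i:u_i\to u'_i\mbox{ and }d(u_i)\ge d(u'_i)\}|$;\quad
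$\tau\leftarrow(7\sqrt{\hat q}+8\eta)N$
\STATE \textbf{if} $\tau\ge\delta N$ \textbf{then return} $(X)$\label{line:dense}
\STATE $p\leftarrow$ the first of $u_1,\dots,u_s$ that lies in $P$ (if there is none,
\textbf{return} $(X)$);\quad $k\leftarrow d(p)$\label{line:pivot}
\FOR{$v\in X$}
\STATE $\hat g(v)\leftarrow\min_{t\ge k}\hat b(v,t)-\min_{t\le k}\hat b(v,t)$, where
$\hat b(v,t)=\frac Ns\,|\{i:u_i\in I(v)\sd D_t\}|$
\STATE put $v$ in $L$ if $\hat g(v)>2\tau$, and in $R$ if $\hat g(v)<-2\tau$
\hfill\emph{(the sample decides)}
\STATE if $|\hat g(v)|\le2\tau$, put $v$ in $L$ if $v\in I(p)$, and otherwise in $R$
\hfill\emph{(the pivot decides)}
\ENDFOR
\STATE \textbf{if} $\max\{|L|,|R|\}>4N/5$ \textbf{then return} $(X)$\label{line:guard}
\RETURN $\Split(L)$ followed by $\Split(R)$
\end{algorithmic}
\end{algorithm}

By line~\ref{line:guard}, blocks with two or more elements occur on at most $H$ levels of the
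recursion. There are fewer than $n$ such blocks in all. A call makes at most $2sN$ queries. It also
takes $O(sN)$ time: the function $\hat b(v,\cdot)$ changes only when $t$ passes some $d(u_i)$, so once
the sample is bucket sorted by in-degree, one scan of it yields $\hat g(v)$. The blocks on a level are
disjoint, so the total is $O(snH)=O(\eps^{-2}n\log^4n)$, as claimed.

\subsection{What the Sample Reveals}

Say that a call with $N\ge2$ is \emph{accurate} if
\begin{itemize}
\item $\hat b(v,t)$ is within $\eta N$ of $|I(v)\sd D_t|$ for all $v$ and $t$,
\item $\sqrt{\hat q}$ is within $\eta$ of $\sqrt Q/N$, and
\item the fraction of $u_1,\dots,u_s$ lying in $P$ is within $\eta$ of $|P|/N$.
\end{itemize}
These are $N(N+1)+2\le2n^2$ conditions. Given $X$, each fails with probability at most $1/(20n^3)$,
by Fact~\ref{fact:chernoff}. Hence, with probability at least $9/10$, all calls are accurate.
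In an accurate call, Lemma~\ref{lem:degree} gives
\begin{gather}
7\sqrt c+\eta N\le\tau\le21\sqrt c+15\eta N,\label{eq:tau}\\
|\hat b(v,t)-b(v,t)|\le\eta N+|D_t\sd A_t|\le\tau\qquad\mbox{for all }v,t.\label{eq:bhat}
\end{gather}

Call $X$ \emph{sparse} if $7\sqrt c<\delta N$. A sparse block with $N\ge2$ has many possible pivots.
Indeed, $P=D_{t'}\setminus D_t$ for $t=\lceil N/4\rceil$ and $t'=\lfloor3N/4\rfloor+1$, while
$|A_{t'}\setminus A_t|=t'-t\ge\lfloor N/2\rfloor\ge N/3$. So by Lemma~\ref{lem:degree},
\begin{equation}\label{eq:P}
|P|\ge N/3-14\sqrt c\ge N/4 .
\end{equation}

\subsection{Analysis of a Single Split}

The \emph{loss} of splitting $X$ into $L$ and $R$ is the least cost of an order of $X$ that puts $L$
before $R$, minus $c(X)$. That is,
$$\lambda(X)=|\{(u,v)\in R\times L:u\to v\}|+c(L)+c(R)-c(X)\ \ge\ 0 .$$

\begin{lem}\label{lem:split}
If a call is accurate and $\tau<\delta N$, then $X$ is sparse, the call does not return at
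line~\ref{line:pivot} or line~\ref{line:guard}, and $\lambda(X)\le26\,\tau\beta(p)$.
\end{lem}

\begin{proof}
The block is sparse by (\ref{eq:tau}). By (\ref{eq:P}) and accuracy, a pivot is found. We compare $L$
with the optimal prefix $A_k$. Let $M=L\sd A_k$ be the set of misplaced elements, and let $m=|M|$.
Define $g(v)=\min_{t\ge k}b(v,t)-\min_{t\le k}b(v,t)$. By (\ref{eq:bhat}),
$|g(v)-\hat g(v)|\le2\tau$.

\emph{Only the pivot makes mistakes.} By (\ref{eq:basic}), the function $b(v,\cdot)$ attains its
minimum $\beta(v)$ at $r(v)$. If $v\in A_k$ then $r(v)<k$, so $g(v)\ge0$ and $\hat g(v)\ge-2\tau$.
The sample therefore does not send $v$ to $R$. If $v\notin A_k$ then $r(v)\ge k$, so $g(v)\le0$ and
$\hat g(v)\le2\tau$. The sample therefore does not send $v$ to $L$. Hence every $v\in M$ has
$|\hat g(v)|\le2\tau$ and was placed by the pivot. This means that $M\subseteq I(p)\sd A_k$, and since
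$k=d(p)$,
\begin{equation}\label{eq:m1}
m\le|I(p)\sd A_{r(p)}|+|A_{r(p)}\sd A_k|=\beta(p)+|r(p)-d(p)|\le2\beta(p).
\end{equation}

\emph{Misplaced elements are nearly indifferent.} Let $v\in M$. Then $|g(v)|\le4\tau$, and one of the
two minima defining $g(v)$ equals $\beta(v)$. So there is a gap $t_v$ on the side to which $v$ was
sent ($t_v\le k$ if $v\in L$, and $t_v\ge k$ if $v\in R$) with
\begin{equation}\label{eq:tv}
b(v,t_v)\le\beta(v)+4\tau .
\end{equation}
As $k$ lies between $r(v)$ and $t_v$, the last inequality of (\ref{eq:basic}) gives
$|r(v)-k|\le2\beta(v)+4\tau$. By Lemma~\ref{lem:count} and (\ref{eq:tau}),
\begin{equation}\label{eq:m2}
m\le7\sqrt c+8\tau\le9\tau .
\end{equation}
(If $c=0$, then $m=0$ by (\ref{eq:m1}).) Thus $|L|$ is within $9\delta N\le N/20$ of
$k\in[N/4,3N/4]$, and the call does not return at line~\ref{line:guard}.

\emph{Repairing the optimal order.} Starting from $\sigma$, move every $v\in M$ into its gap $t_v$.
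Among elements moved into the same gap, put those of $L$ first. The new order has $L$ before $R$.
Let $c_0$ be the number of backward arcs of $\sigma$ with no endpoint in $M$. At most $\binom m2$ arcs
have both endpoints in $M$. So the new order costs at most
$c_0+\sum_{v\in M}b(v,t_v)+\binom m2$, whereas $c\ge c_0+\sum_{v\in M}\beta(v)-\binom m2$.
Subtracting, and using (\ref{eq:tv}), (\ref{eq:m2}) and (\ref{eq:m1}) in turn,
$$\lambda(X)\le4\tau m+m^2\le13\,\tau m\le26\,\tau\beta(p).\qedhere$$
\end{proof}

Let $\Lambda(X)$ equal $\lambda(X)$ if the call on $X$ is accurate and splits $X$, and $0$ otherwise.
Then $\Lambda(X)=0$ unless $X$ is sparse, and by (\ref{eq:tau}) a nonzero $\Lambda(X)$ is at most
$26\cdot21(\sqrt c+\eta N)\beta(p)$. The set $P$ depends only on $X$. By symmetry and (\ref{eq:P}),
each of its elements is the first sampled element of $P$ with probability at most $1/|P|\le4/N$.
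Since $\sum_v\beta(v)=2c$, every sparse $X$ satisfies
\begin{equation}\label{eq:node}
\E[\Lambda(X)\mid X]\le26\cdot21\,(\sqrt c+\eta N)\,\frac{8c}N
=4368\left(\frac{c^{3/2}}N+\eta c\right).
\end{equation}

\subsection{Adding Up the Losses}

Sums over $X$ now range over the blocks on which the procedure is called.

\begin{lem}\label{lem:tree}
In every execution, $\displaystyle\sum_{X\text{ sparse}}\frac{c(X)^{3/2}}{|X|}\le\frac{15}{7}\,\delta\,\OPT$.
\end{lem}
\begin{proof}
The blocks $j$ levels below a block $Y$ are disjoint subsets of $Y$, each of size at most
$(4/5)^j|Y|$. Their squared sizes thus sum to at most $(4/5)^j|Y|^2$, and so
$\sum_{X\subseteq Y}|X|^2\le5|Y|^2$.

Let $\rho(X)=\sqrt{c(X)}/|X|$, and fix $x>0$. Among the blocks with $\rho>x$, the inclusion-maximal
ones $Y$ are disjoint and satisfy $|Y|^2<c(Y)/x^2$. By (\ref{eq:super}), it follows that
$\sum_{X:\rho(X)>x}|X|^2\le5\,\OPT/x^2$. Sparse blocks have $\rho<\delta/7$, so the sum in the lemma
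equals
$$\sum_{X\text{ sparse}}\rho(X)^3|X|^2\le\int_0^{\delta/7}3x^2\sum_{X:\rho(X)>x}|X|^2\,dx
\le\frac{15}7\,\delta\,\OPT .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Applying (\ref{eq:super}) to each level gives $\sum_Xc(X)\le H\cdot\OPT$. Every call uses fresh
randomness, so (\ref{eq:node}) and Lemma~\ref{lem:tree} yield
$$\E\sum_X\Lambda(X)\le4368\left(\frac{15}7\,\delta+\eta H\right)\OPT\le10^4\,\delta\,\OPT
=\frac\eps{10}\,\OPT .$$
By Markov's inequality, $\sum_X\Lambda(X)\le\eps\,\OPT$ with probability at least $9/10$. With
probability at least $4/5$, this holds and all calls are accurate. Assume both.

The best order respecting the output pays for the arcs from $R$ to $L$ at each split, and pays
$c(V_i)$ inside each output block. By telescoping, its cost is
$\OPT+\sum_{X\text{ split}}\lambda(X)\le(1+\eps)\OPT$. This is approximate optimality.

By Lemma~\ref{lem:split}, an output block with $N\ge2$ elements was returned at
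line~\ref{line:dense}. By (\ref{eq:tau}) it has $21\sqrt c\ge\delta N-15\eta N\ge\delta N/2$. Hence
$c\ge(\delta N/42)^2\ge\kappa\eps^2\binom N2$. For a single element the inequality is trivial. This
is local chaos.
\end{proof}

\section{Using the Decomposition to Remove the Constant}\label{sec:exact}

Local chaos is used in \cite{Ailon} to turn additive errors inside the blocks into relative errors,
and there $\kappa$ affects sample sizes only by a constant factor. The same conversion gives
$\kappa=1$. This section is not needed for Theorem~\ref{thm:main}.

\begin{thm}\label{thm:exact}
A decomposition that is $\eps$-good with constant $1$ can be found, with probability at least $7/10$,
using $O(\eps^{-2}n\log^4n+\eps^{-6}n\log n)$ queries and time
$O(\eps^{-2}n\log^4n)+2^{\poly(\eps^{-1})}n$.
\end{thm}

We need an additive approximation inside each block. Such algorithms are well known \cite{FK}. To
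have the query count at hand, we include a proof by the method of Goldreich, Goldwasser and Ron
\cite{GGR}. It uses a standard maximal inequality \cite[Section 2.5]{BLM}: among $J$ averages, each
of $\ell$ independent indicators, the largest deviation from the mean has expectation at most
$\sqrt{\ln(2J)/(2\ell)}$.

\begin{lem}\label{lem:additive}
For a block $X$ of size $N$ and an integer $K\ge2$, an order of $X$ with expected cost at most
$c(X)+6N^2/K$ can be found using $O(NK^2\log K)$ queries and $2^{\poly(K)}N$ time.
\end{lem}
\begin{proof}
A labeling $y:X\to\{1,\dots,K\}$ \emph{violates} $u\to v$ if $y(u)\ge y(v)$. Let $\Phi(y)$ count the
violated arcs. Sorting by $y$ costs at most $\Phi(y)$. In a partition of $X$ into $K$ parts of size at
most $\lceil N/K\rceil$, at most $N^2/(2K)$ arcs lie inside parts. Cutting an optimal order into such
parts shows that $\min\Phi\le c(X)+N^2/(2K)$.

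Take an arbitrary partition $G_1,\dots,G_K$ of this kind. For each $j$, draw a sample $S_j$ of
$\ell=\lceil K^2\ln(2K)\rceil$ independent uniform elements of $X$, and query $G_j$ against $S_j$.
Each of the $K^{K\ell}$ ways to label the draws defines a \emph{candidate} labeling: every $v\in G_j$
takes the smallest label that violates the fewest arcs between $v$ and the draws of $S_j$.

Let $y^0$ minimize $\Phi$. Obtain $y^j$ from $y^{j-1}$ by relabeling $G_j$ with this rule, where $S_j$
is labeled according to $y^{j-1}$. Then $y^K$ is a candidate, and $y^{j-1}$ is independent of $S_j$.
By the maximal inequality, relabeling a single $v\in G_j$ would raise $\Phi(y^{j-1})$ by at most
$2N/K$ in expectation. Relabeling all of $G_j$ at once adds at most $2\binom{|G_j|}2$ to the sum of
these changes, as in the last step of Lemma~\ref{lem:split}. Hence
$\E\,\Phi(y^K)\le\min\Phi+3N^2/K$.

Finally, query $\lceil K^2\ln(2K^N)\rceil$ fresh uniform ordered pairs, and sort by the candidate that
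violates the fewest arcs among them. By the maximal inequality over all $K^N$ labelings, this choice
adds at most $2N^2/K$ in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Theorem~\ref{thm:main} with $\eps/2$, and suppose that it succeeds. By (\ref{eq:super}), the
blocks with at least two elements satisfy
$\sum|V_i|^2\le4\sum\binom{|V_i|}2\le16\,\OPT/(\kappa\eps^2)$. Order each of them by
Lemma~\ref{lem:additive} with $K=\lceil1920/(\kappa\eps^3)\rceil$. The total excess over
$\sum c(V_i)$ is nonnegative and has expectation at most $\eps\,\OPT/20$. So it is at most
$\eps\,\OPT/2$ with probability at least $9/10$, and then the concatenated order costs at most
$(1+\eps)\OPT$. Output its elements as blocks of size one, for which both sides of the local chaos
inequality vanish.

The additional queries number $O(\eps^{-6}n\log(2/\eps))$, which is $O(\eps^{-6}n\log n)$ when
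$\eps\ge1/n$. For smaller $\eps$ the stated bound exceeds $\binom n2$, and it suffices never to repeat
a query.
\end{proof}

\end{document}
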